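\documentclass[12pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\ee}{\mathrm{e}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\ip{\langle}{\rangle}
\DeclarePairedDelimiter\nrm{\lVert}{\rVert}

\begin{document}

\title[An elementary approach to $\BMO_X$]
{An elementary approach to BMO with respect to Banach function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
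Let $X=\{X_Q\}$ be a family of normalized quasi-Banach function spaces indexed by the cubes of $\R^n$, and put
$$
\nrm{f}_{\BMO_X}:=\sup_Q\,\nrm{f-{\textstyle\frac1{|Q|}\int_Qf}}_{X_Q}.
$$
Lerner, Lorist and Ombrosi characterized the embedding $\BMO\hookrightarrow\BMO_X$ by sparse families, by nested sets and by the embeddings $\exp L(Q)\hookrightarrow X_Q$. We give a short proof of the quantitative form of their theorem. It involves no maximal operator and quotes only the Lebesgue differentiation theorem. Each implication is a pointwise inequality, so the constants do not depend on $X$. A separate short argument shows that $\BMO\hookrightarrow\BMO_X$ forces $\BMO=\BMO_X$.
\end{abstract}

\maketitle

\section{Introduction}
Write $\ip{f}_Q:=\frac1{|Q|}\int_Qf$. A locally integrable function $f\colon\R^n\to\R$ belongs to the John--Nirenberg space $\BMO$ if
$$
\nrm{f}_{\BMO}:=\sup_Q\frac1{|Q|}\int_Q\abs{f-\ip f_Q}<\infty,
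$$
with $Q$ ranging over all cubes. By the John--Nirenberg inequality \cite{JN61}, the same space results when $f-\ip f_Q$ is measured in the stronger norm
$$
\nrm{g}_{\exp L(Q)}:=\inf\bigl\{\alpha>0:\ip{\ee^{\abs g/\alpha}}_Q\le2\bigr\}.
$$

Several authors have asked which other norms can be used here. Ho \cite{H12} and Izuki--Noi--Sawano \cite{INS19} treated Banach function spaces under an assumption on the maximal operator. Weighted $L^1$-norms were studied in \cite{OPRR19} and Luxemburg norms in \cite{CPR20}. Lerner, Lorist and Ombrosi \cite{LLO} placed these results in one framework. To each cube they attach a quasi-Banach function space $X_Q$ over $Q$, \emph{normalized} by $\nrm{\chi_Q}_{X_Q}\simeq1$. The spaces $\BMO_X$ and $\BMO_X^*$ then consist of the locally integrable, respectively measurable, functions for which
$$
\nrm f_{\BMO_X}:=\sup_Q\,\nrm{f-\ip f_Q}_{X_Q},\qquad
\nrm f_{\BMO_X^*}:=\sup_Q\,\inf_c\,\nrm{f-c}_{X_Q}
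$$
are finite. Their main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{LLO}}]\label{mr}
For a family $X=\{X_Q\}$ of normalized quasi-Banach function spaces, these three conditions are equivalent:
\begin{enumerate}[(i)]
\item $\BMO\hookrightarrow\BMO_X$.
\item $\nrm{\sum_{k\ge0}\chi_{\Omega_k}}_{X_Q}\lesssim1$ for all cubes $Q$ and all measurable sets $Q\supset\Omega_0\supset\Omega_1\supset\cdots$ with $|\Omega_k|\le2^{-k}|Q|$.
\item $\exp L(Q)\hookrightarrow X_Q$, uniformly in $Q$.
\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof. We prove the full version \cite[Theorem 3.3]{LLO}, which adds a condition on sparse families and compares all the constants; see Theorem \ref{mrfull}.

The proof in \cite{LLO}, the only one known to us, imports three results. The first is a sparse domination theorem for $\abs{f-\ip f_Q}$. (Sparse domination is also the tool in the recent paper \cite{HS26}, which revisits the sufficiency of the sparse condition.) The other two are the Coifman--Rochberg theorem \cite{CR80} and Kolmogorov's inequality, both of which rest on the weak type estimate for the Hardy--Littlewood maximal operator $M$. They show that $\log M(\ee^{\abs f})$ is a $\BMO$ majorant of $f\in\exp L(Q)$ with bounded average.

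We do without the maximal operator by passing from $\exp L(Q)$ to sparse families, rather than to $\BMO$. The point is that the numbers $\log\ip{\ee^{\abs f}}_P$ satisfy the same inequality \eqref{hyp} as the averages of a $\BMO$ function, simply because $\log t\le t$. Hence one stopping time bounds both $\BMO$ functions and $\exp L$ functions by sparse sums $\sum_P\chi_P$. Only these sums then need a $\BMO$ majorant, and it can be written down: replace each $\chi_P$ by a Lipschitz bump.

Both devices are classical, and we prove what we need of them. The stopping time is that of Calder\'on--Zygmund and John--Nirenberg. It also underlies the decomposition in \cite{GJ82}, the principal cubes of \cite{MW77} and the sparse bounds in \cite{LLO21}. That bumps over a Carleson family add up to a $\BMO$ function is due to Garnett and Jones \cite{GJ78}. Our contribution is to see that these two facts give the whole theorem, and to make every step pointwise. As a result, neither the quasi-triangle inequality nor the normalization is used.

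\bigskip

The second theorem of \cite{LLO} goes in the opposite direction.

\begin{theorem}[{\cite[Theorem 1.2]{LLO}}]\label{conv}
A family $X=\{X_Q\}$ of normalized quasi-Banach function spaces satisfies $\BMO_X^*\hookrightarrow\BMO$ in each of the following cases:
\begin{enumerate}[(i)]
\item\label{conv1} $\nrm{\chi_E}_{X_Q}\gtrsim1$ whenever $E\subset Q$ and $|E|\ge\frac12|Q|$.
\item\label{conv2} $\BMO_X^*=\BMO_X$.
\end{enumerate}
\end{theorem}

In \cite{LLO}, case \ref{conv1} is deduced from the John--Str\"omberg theorem \cite{J65,S79}. As a supplement, not needed for Theorem \ref{mr}, we prove it directly. The same argument answers the first part of \cite[Question 6.2]{LLO}.

\begin{theorem}\label{equal}
The conditions in Theorem \ref{mr} are also equivalent to $\BMO=\BMO_X$.
\end{theorem}

The plan is as follows:
\begin{itemize}
\item Section \ref{sec:prelim} fixes the notation.
\item Subsection \ref{sub:main} contains the entire proof of Theorem \ref{mr}.
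\item Subsection \ref{sub:conv} contains the proofs of Theorems \ref{conv} and \ref{equal}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Dyadic cubes}
Cubes are half-open and axis-parallel, and distances are measured in the $\ell^\infty$-norm. We write $\ell(P)$ for the side length of $P$ and $tP$ for the concentric cube of side length $t\ell(P)$. The dyadic subcubes of $Q$, including $Q$, form the family $\mc D(Q)$. The Lebesgue differentiation theorem says that if $g$ is locally integrable, then for a.e. $x$ we have $\ip g_P\to g(x)$ as the cubes $P\ni x$ shrink to $x$.

\begin{definition}
Let $0<\eta<1$. A family $\mc F\subset\mc D(Q)$ is \emph{$\eta$-sparse} if, for each $P\in\mc F$, the part $E_P$ of $P$ not covered by smaller cubes of $\mc F$ has measure at least $\eta|P|$. We put
$$
S_{\mc F}:=\sum_{P\in\mc F}\chi_P.
$$
\end{definition}

The sets $E_P$ are disjoint, so every cube $R$, dyadic or not, satisfies
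\begin{equation}\label{pack}
\sum_{P\in\mc F,\,P\subset R}|P|\le\eta^{-1}|R|.
\end{equation}
The set $\{S_{\mc F}>k\}$ is the disjoint union of those $P\in\mc F$ that lie in exactly $k$ larger cubes of $\mc F$. Removing $E_P$ from each of them leaves $\{S_{\mc F}>k+1\}$. Hence
\begin{equation}\label{decay}
|\{S_{\mc F}>k\}|\le(1-\eta)^k|Q|,\qquad k=0,1,2,\dots
\end{equation}

\subsection{(Quasi-)Banach function spaces}
A quasi-Banach function space $X_Q$ is an order ideal of measurable functions on $Q$ with a monotone quasi-norm, a weak order unit and the Fatou property. We set $\nrm f_{X_Q}=\infty$ for $f\notin X_Q$. The only property used in Subsection \ref{sub:main} is that, for $c>0$,
\begin{equation}\label{mono}
\abs f\le c\abs g\ \text{ a.e. on }Q\quad\Longrightarrow\quad\nrm f_{X_Q}\le c\,\nrm g_{X_Q}.
\end{equation}
An embedding of spaces means an inequality between their seminorms, and an equality of spaces means embeddings in both directions.

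\section{Main results}\label{sec:main}

\subsection{The embedding \texorpdfstring{$\BMO\hookrightarrow\BMO_X$}{BMO -> BMOX}}\label{sub:main}
We need one proposition that produces sparse families and one that turns them into $\BMO$ functions.

\begin{prop}\label{stop}
Let $a_P$, $P\in\mc D(Q)$, be real numbers such that $a_Q\le1$ and
\begin{equation}\label{hyp}
\sum_j(a_{R_j}-a_P)|R_j|\le|P|
\end{equation}
for every $P\in\mc D(Q)$ and every finite family of disjoint cubes $R_j\in\mc D(P)$. Let $0<\eta<1$ and $L_\eta:=2^n+\frac1{1-\eta}$. Then some $\eta$-sparse family $\mc F\subset\mc D(Q)$ satisfies
$$
a_R\le L_\eta\,S_{\mc F}(x),\qquad x\in R\in\mc D(Q).
$$
\end{prop}

\begin{proof}
Put $\lambda:=\frac1{1-\eta}$. Call the maximal cubes $R\in\mc D(P)$ with $a_R>a_P+\lambda$ the \emph{successors} of $P$. They are disjoint, and by \eqref{hyp} their total measure is at most $(1-\eta)|P|$. So the family $\mc F$ consisting of $Q$, its successors, their successors, and so on, is $\eta$-sparse.

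Let $R$ be a successor of $P$, with dyadic parent $\widehat R$. Then \eqref{hyp} for the single cube $R\subset\widehat R$ and the maximality of $R$ give
$$
a_R\le a_{\widehat R}+2^n\le a_P+L_\eta.
$$

Now let $R\in\mc D(Q)$ be arbitrary, and let $Q=P_1\supsetneq\dots\supsetneq P_m$ be the cubes of $\mc F$ containing it. Each $P_{i+1}$ is a successor of $P_i$, and $R$ lies in no successor of $P_m$. Therefore
$$
a_R\le a_{P_m}+\lambda\le1+(m-1)L_\eta+\lambda\le mL_\eta,
$$
while $S_{\mc F}\ge m$ on $R$.
\end{proof}

\begin{prop}\label{bump}
For every $\eta$-sparse family $\mc F\subset\mc D(Q)$ there is an $f$ with $\nrm f_{\BMO}\le4\cdot15^n/\eta$ such that
$$
S_{\mc F}\le\abs{f-\ip f_Q}\quad\text{a.e. on }Q.
$$
\end{prop}

\begin{proof}
Following Garnett and Jones, put
$$
b_P(x):=\max\Bigl\{1-\frac{\dist(x,P)}{\ell(P)},0\Bigr\},\qquad b:=\sum_{P\in\mc F}b_P.
$$
Since $\chi_P\le b_P\le\chi_{3P}$, we have $b\ge S_{\mc F}$, and $\int b\le3^n|Q|/\eta$ by \eqref{pack}.

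Fix any cube $R$. Only those $P$ for which $3P$ meets $R$ contribute to $b$ on $R$. The ones with $\ell(P)\le\ell(R)$ lie in $5R$, so by \eqref{pack} their bumps have total integral at most $15^n|R|/\eta$. Among the others there are at most $4^n$ of each side length, because their centers are at distance less than $2\ell(P)$ from the center of $R$. Each of their bumps varies by at most $\ell(R)/\ell(P)$ on $R$. Summing over the dyadic side lengths, we see that together they vary by at most $2\cdot4^n$. Thus
$$
\nrm b_{\BMO}\le2\cdot15^n/\eta+2\cdot4^n.
$$

It remains to deal with the average $m:=\ip b_Q\le3^n/\eta$. By Chebyshev's inequality, $b\le2m$ on some set $A\subset Q$ with $|A|=\frac12|Q|$. Let $f:=b-6m\chi_A$, so that $\ip f_Q=-2m$. Then $\abs{f-\ip f_Q}$ equals $b+2m$ on $Q\setminus A$ and $4m-b$ on $A$, and in both cases it is at least $b$. Finally, $\nrm f_{\BMO}\le\nrm b_{\BMO}+6m\le4\cdot15^n/\eta$.
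\end{proof}

Here is the quantitative theorem. Taking $\gamma=\frac12$ gives Theorem \ref{mr}.

\begin{theorem}[{cf. \cite[Theorem 3.3]{LLO}}]\label{mrfull}
Let $X=\{X_Q\}$ be a family of quasi-Banach function spaces and let $\eta,\gamma\in(0,1)$. Denote by $C_1$, $C_2(\eta)$, $C_3(\gamma)$ and $C_4$ the best constants, possibly infinite, in the following estimates:
\begin{enumerate}[(i)]
\item $\nrm f_{\BMO_X}\le C_1\nrm f_{\BMO}$ for all $f\in\BMO$.
\item $\nrm{\sum_{P\in\mc F}\chi_P}_{X_Q}\le C_2(\eta)$ for all $Q$ and all $\eta$-sparse $\mc F\subset\mc D(Q)$.
\item\label{nested} $\nrm{\sum_{k\ge0}\chi_{\Omega_k}}_{X_Q}\le C_3(\gamma)$ for all $Q$ and all measurable sets $Q\supset\Omega_0\supset\Omega_1\supset\cdots$ with $|\Omega_k|\le\gamma^k|Q|$.
\item $\nrm f_{X_Q}\le C_4\nrm f_{\exp L(Q)}$ for all $Q$ and all $f\in\exp L(Q)$.
\end{enumerate}
Then
$$
C_1\simeq C_2(\eta)\simeq C_3(\gamma)\simeq C_4,
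$$
with implicit constants depending only on $n$, $\eta$ and $\gamma$. In particular, if one of the four is finite, then all are.
\end{theorem}

\begin{proof}
Using \eqref{mono} throughout, we show that
\begin{equation}\label{cycle}
C_1\lesssim C_2(1-\gamma)\le C_3(\gamma)\lesssim C_4\lesssim C_2(\eta)\lesssim C_1.
\end{equation}
The last inequality is Proposition \ref{bump}. The second is \eqref{decay}, since $S_{\mc F}=\sum_{k\ge0}\chi_{\{S_{\mc F}>k\}}$.

For the first, let $\nrm f_{\BMO}\le1$, fix $Q$ and put $a_P:=\ip{\abs{f-\ip f_Q}}_P$. Then $a_Q\le1$. Since $\abs{\ip f_P-\ip f_Q}\le a_P$, we have
$$
(a_R-a_P)|R|\le\int_R\abs{f-\ip f_P},\qquad R\in\mc D(P),
$$
which gives \eqref{hyp}. By Proposition \ref{stop} and Lebesgue differentiation, $\abs{f-\ip f_Q}\le L_{1-\gamma}S_{\mc F}$ a.e. on $Q$ for a $(1-\gamma)$-sparse $\mc F$. Hence $C_1\le L_{1-\gamma}C_2(1-\gamma)$.

For the fourth, let $\nrm f_{\exp L(Q)}\le1$ and put $w:=\ee^{\abs f}$ and $a_P:=\log\ip w_P$. Then $a_Q\le\log2\le1$. Since $\log t\le t$, we have
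$$
(a_R-a_P)|R|\le\int_R\frac w{\ip w_P},\qquad R\in\mc D(P),
$$
which again gives \eqref{hyp}. In the same way, $\abs f\le L_\eta S_{\mc F}$ a.e. on $Q$ for an $\eta$-sparse $\mc F$. Hence $C_4\le L_\eta C_2(\eta)$.

For the third, let $\varphi:=\sum_{k\ge0}\chi_{\Omega_k}$ with $\Omega_k$ as in \ref{nested}, and put $u:=\frac2{1+\gamma}$. The sets are nested, so $u^\varphi=1+(u-1)\sum_{k\ge0}u^k\chi_{\Omega_k}$ and
$$
\ip{u^\varphi}_Q\le1+\frac{u-1}{1-u\gamma}=2.
$$
Thus $\nrm\varphi_{\exp L(Q)}\le1/\log u$, and $C_3(\gamma)\le C_4/\log u$. This proves \eqref{cycle}.
\end{proof}

\begin{remark}
The John--Nirenberg inequality was not used. It is the case $X_Q=\exp L(Q)$, in which $C_4=1$. Also, for $\nrm f_{\BMO}\le1$ the proof bounds the whole supremum $\sup_{P\in\mc D(Q)}\ip{\abs{f-\ip f_Q}}_P\chi_P$ by $L_{1-\gamma}S_{\mc F}$. This is the estimate behind the self-improvement result \cite[Corollary 3.5]{LLO}.
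\end{remark}

\subsection{The converse embeddings}\label{sub:conv}
From now on $X$ is normalized and, as is implicit in \cite{LLO}, the quasi-triangle constants of the spaces $X_Q$ are uniformly bounded. In this subsection we also quote the Hardy--Littlewood weak type inequality, in the following form: if each point of a measurable set $B$ lies in a cube $P$ with $|P\cap A|\ge\varepsilon|P|$, then $|B|\le3^n|A|/\varepsilon$.

\begin{lemma}\label{level}
Let $f\colon Q\to\R$ be measurable, $m\in\R$ and $\varepsilon>0$. For $t\in\R$ put
\begin{align*}
A_t&:=\{x\in Q:\abs{f(x)-t}\le1\},\\
B_t&:=\{x\in Q:t\text{ lies strictly between $m$ and }f(x)\}.
\end{align*}
Suppose that, for each $t$, almost every $x\in B_t$ lies in a cube $P$ with $|P\cap A_t|\ge\varepsilon|P|$. Then $\ip{\abs{f-m}}_Q\le2\cdot3^n/\varepsilon$.
\end{lemma}

\begin{proof}
By Fubini's theorem and the weak type inequality,
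\[
\int_Q\abs{f-m}=\int_\R|B_t|\,\mathrm dt\le\frac{3^n}\varepsilon\int_\R|A_t|\,\mathrm dt=\frac{2\cdot3^n}\varepsilon|Q|.\qedhere
\]
\end{proof}

We shall find $P$ among the cubes $Q_s:=x+s(Q-x)$, $0<s\le1$, which satisfy $x\in Q_s\subset Q$. Selecting a cube by continuity is a familiar device in connection with the John--Str\"omberg theorem; compare \cite{CSS10}.

\begin{proof}[Proof of Theorem \ref{conv}]
In case \ref{conv1}, let $\delta>0$ be the lower bound in the hypothesis. By homogeneity we may assume $\nrm f_{\BMO_X^*}<\delta/2$. For each cube $P$ choose $c_P$ with $\nrm{f-c_P}_{X_P}<\delta/2$, and put
$$
G_P:=\{y\in P:\abs{f(y)-c_P}\le\tfrac12\}.
$$
Then $\nrm{\chi_{P\setminus G_P}}_{X_P}<\delta$, so $|G_P|>\frac12|P|$.

Fix $Q$ and let $m$ be a median of $f$ on $Q$, so that $|B_t|\le\frac12|Q|$ for all $t$. For a.e. $x\in B_t$, the continuous function $s\mapsto|Q_s\cap B_t|/|Q_s|$ tends to $1$ as $s\to0$. Hence $|P\cap B_t|=\frac12|P|$ for some $P=Q_s$. The set $G_P$ must then meet both $B_t$ and $P\setminus B_t$, so $f$ takes a value $\ge t$ and a value $\le t$ on it. Since $f$ varies by at most $1$ on $G_P$, we get $G_P\subset A_t$. Lemma \ref{level} with $\varepsilon=\frac12$ now shows that $f$ is locally integrable and $\nrm f_{\BMO}\le8\cdot3^n$.

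In case \ref{conv2} we condense the argument of \cite[Proposition 3.9 and Corollary 3.10]{LLO}. For $c\in\R$, the function $g:=\abs{f-c}$ satisfies $\nrm g_{\BMO_X}\lesssim\nrm g_{\BMO_X^*}\le\nrm f_{\BMO_X^*}$. Therefore
$$
\ip{\abs{f-c}}_Q\lesssim\nrm{g-\ip g_Q}_{X_Q}+\nrm g_{X_Q}\lesssim\nrm f_{\BMO_X^*}+\nrm{f-c}_{X_Q}.
$$
Take the infimum over $c$ and then the supremum over $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equal}]
We assume $\BMO\hookrightarrow\BMO_X$ and prove the reverse embedding. By Theorem \ref{mrfull}, each measurable subset $E$ of a cube $P$ satisfies
$$
\nrm{\chi_E}_{X_P}\le C_4\nrm{\chi_E}_{\exp L(P)}=\frac{C_4}{\log(1+|P|/|E|)}.
$$
Moreover, $1\lesssim\nrm{\chi_E}_{X_P}+\nrm{\chi_{P\setminus E}}_{X_P}$. So, as in \cite[Corollary 4.4]{LLO}, there are $\varepsilon,\delta>0$ such that $|E|<\varepsilon|P|$ implies $\nrm{\chi_{P\setminus E}}_{X_P}\ge\delta$.

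Let $\nrm f_{\BMO_X}<\delta$. Then every cube $P$ satisfies
$$
|\{y\in P:\abs{f(y)-\ip f_P}\le1\}|\ge\varepsilon|P|.
$$
Fix $Q$ and take $m:=\ip f_Q$. For a.e. $x\in B_t$, the continuous function $s\mapsto\ip f_{Q_s}$ equals $m$ at $s=1$ and tends to $f(x)$ as $s\to0$. Hence $\ip f_P=t$ for some $P=Q_s$, and for this cube $|P\cap A_t|\ge\varepsilon|P|$. Lemma \ref{level} gives $\nrm f_{\BMO}\le2\cdot3^n/\varepsilon$, and the embedding follows by homogeneity.
\end{proof}

\end{document}
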